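\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hstar}{H^{*}}
\newcommand{\Ker}{\mathop{\rm Ker}}
\newcommand{\Spec}{\mathop{\rm Spec}}
\newcommand{\ord}{\mathop{\rm ord}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Nash}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\proof}{\medskip\noindent{\sc Proof.\,}}
\newcommand{\closeproof}{\hfill\hbox{\vrule width1.0ex height1.5ex}\medskip}

\title{The realization of input-output maps by polynomial, rational,
and Nash systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which input-output maps are realized by polynomial,
rational, or Nash vector fields that are regular at the initial state.
The three classes coincide. A generating series belongs to them exactly
when it satisfies an algebraic input-output equation and lies in a
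$d$-parameter formal family of solutions of its equation of least
order~$d$. Given that equation and the series, the condition is decidable.
Minimal Nash realizations have dimension $d$ and are unique, and a
polynomial realization needs at most one more variable. Every real Nash
system is equivalent, on its whole reachable set, to an observable
polynomial system on a nonsingular variety of dimension~$d$.
\end{abstract}

\section{Introduction}\label{section:introduction}
This paper settles the existence problem for algebraic state space
realizations of input-output maps, and describes the minimal ones.
We start from the following notion. Let $k$ be a field of
characteristic~$0$, and let $H$ be the free associative algebra on
$E_1,\ldots,E_M$, made into a bialgebra by declaring the $E_i$ primitive.
A {\em realization\/} of $p\in\Hstar$ consists of
\begin{enumerate}
\item a commutative $k$-algebra $R$, with an augmentation $\epsilon$ and
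derivations $E_1,\ldots,E_M$;
\item an element $f\in R$ such that
$p(E_{i_1}\cdots E_{i_r})=\epsilon(E_{i_r}\cdots E_{i_1}f)$ for every word
$E_{i_1}\cdots E_{i_r}$.
\end{enumerate}
In the terminology of Grossman and Larson~\cite{GL}, $R$ is a right
$H$-module algebra, $p(h)=\epsilon(f\cdot h)$, and $p$ is differentially
produced by $R$.

When $R$ is an algebra of functions of $x_1,\ldots,x_n$ and $\epsilon$ is
evaluation at the origin, $p$ is the generating series of the control
system
\[
\dot x(t)=\sum_{i=1}^M u_i(t)E_i(x(t)),\qquad x(0)=0,\qquad y(t)=f(x(t)).
\]
A drift is a vector field whose input is held at $1$, and needs no
separate treatment. We call the realization {\em polynomial},
{\em rational}, or {\em Nash}, of dimension $n$, if $R$ is respectively
the polynomial ring $k[x]$, the ring of rational functions defined at the
origin, or the ring $\Nash_n$ of power series algebraic over $k[x]$.

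Grossman and Larson ask which series arise from systems with rational
coefficients. Their theorem, like that of Fliess~\cite{Fliess}, answers
the question for power series coefficients: the Lie rank must be finite.
This condition is far from sufficient for a rational realization. For
$M=1$, every series satisfies it.

Minimal analytic realizations are treated by Sussmann~\cite{Sussmann},
Fliess~\cite{Fliess}, and Reutenauer~\cite{Reutenauer}; see~\cite{BLM} for
recent work on convergence. The algebraic theory began with Sontag's
observation algebra for discrete time systems (see~\cite{Sontag}).
Bartosiewicz~\cite{Bart} carried it over to continuous time, where a
polynomial realization amounts to a finitely generated algebra which
contains the observation algebra and is closed under the derivations.
Wang and Sontag~\cite{WS92},~\cite{WS95} showed that algebraic input-output
equations correspond to realizations which may be singular, and compared
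the order of the equation with the dimension of the state space.
Rational realizations are studied through the observation field
in~\cite{NS} and through unirationality in~\cite{PP}. N\v{e}mcov\'a,
Petreczky, and van Schuppen~\cite{NPS} developed the theory of Nash
systems, and bounded their dimension from below by the transcendence
degree of the observation algebra.

An input-output equation does not guarantee a realization which is
regular at the initial state. Already for $M=1$, where the realizable
series are those of Bergeron and Reutenauer~\cite{BR}, also called
Noetherian germs, there is an arithmetic obstruction: the numbers $p(w)$,
for $w$ a word, must lie in a finitely generated ring. This excludes
$(e^t-1)/t$; see also~\cite{Bin}. To our knowledge there has been no
criterion for regularity in terms of the equation, and no proof that the
lower bound of~\cite{NPS} is always attained without moving the initial
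state. We supply both.

Some notation is required to state the results. The dual $\Hstar$, with
the shuffle product, is a local domain with augmentation
$\epsilon(q)=q(1)$. We put $(q\cdot h)(g)=q(hg)$ and $E_iq=q\cdot E_i$.
The $E_i$ are then derivations of $\Hstar$. Constant series have
realizations of dimension $0$, so we fix a nonconstant $p\in\Hstar$.
Its {\em observation algebra\/} $A$ is the subalgebra of $\Hstar$
generated by the $p\cdot w$, for $w$ a word. We write
$\mm=A\cap\Ker\epsilon$.

Let $U$ be the polynomial ring over $k$ in variables $u_{i,j}$, for
$1\le i\le M$ and $j\ge0$, where $u_{i,j}$ stands for the $j$th derivative
of the $i$th input. On $\Hstar[u]=\Hstar\otimes U$ put
\[
D=\sum_i u_{i,0}E_i+\sum_{i,j}u_{i,j+1}\frac{\partial}{\partial u_{i,j}},
\qquad y_j=D^jp.
\]
Thus $y_j$ stands for the $j$th derivative of the output. An
{\em input-output equation\/} for $p$ is a nonzero
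$P\in U[Y_0,\ldots,Y_d]$ with $P(y_0,\ldots,y_d)=0$. If $d$ is as small as
possible and $P$ is irreducible, then $P$ is unique up to a scalar, and we
call it the {\em minimal equation}. By Lemma~\ref{lemma-field} below, its
order $d$ is the transcendence degree of $A$.

We say that $p$ {\em belongs to a general solution\/} of its minimal
equation if there is a series
\[
p_s=p+s_1q_1+\cdots+s_dq_d+\cdots\ \in\ \Hstar[[s_1,\ldots,s_d]],
\]
with $q_1,\ldots,q_d$ linearly independent over $k$, such that
$P(p_s,Dp_s,\ldots,D^dp_s)=0$. No convergence is required. This is
the counterpart of a principal balance in the Kowalevski-Painlev\'e test
for ordinary differential equations. The idea of obtaining coordinates
from a full family of series solutions comes from that
subject~\cite{AvM},~\cite{ES}.

The main result can now be stated.

\begin{theorem}\label{maintheorem}
The following conditions on $p$ are equivalent:
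\begin{enumerate}
\item\label{c-eq} $p$ has an input-output equation, and belongs to a
general solution of its minimal equation;
\item\label{c-growth} $A$ has finite transcendence degree $d$, and
$\dim_k A/\mm^r$ is not $O(r^{d-1})$ as $r\to\infty$;
\item\label{c-fg} $A[1/a]$ is finitely generated and smooth over $k$ for
some $a\in A\setminus\mm$;
\item\label{c-poly} $p$ has a polynomial realization;
\item\label{c-rat} $p$ has a rational realization;
\item\label{c-nash} $p$ has a Nash realization.
\end{enumerate}
When they hold, the least dimension of a Nash realization is $d$, and any
two Nash realizations of dimension $d$ differ by a unique Nash change of
coordinates. The least dimensions of a polynomial and of a rational
realization are each $d$ or $d+1$.
\end{theorem}

The first obstruction to condition~(\ref{c-eq}) can occur at an
arbitrarily high order in $s$. The condition is nevertheless decidable.

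\begin{theorem}\label{decision}
Let $k={\bf Q}$. There is an algorithm which, given the minimal equation
of $p$ and a procedure for computing the coefficients $p(w)$, decides
whether the conditions of Theorem~\ref{maintheorem} hold, and if so
constructs a Nash realization of dimension $d$.
\end{theorem}

The third result is an algebraic counterpart of Sussmann's global theorem.

\begin{theorem}\label{global}
Let $p$ be the generating series of a system given by Nash vector fields,
a Nash output function, and an initial state on a connected Nash
submanifold of ${\bf R}^n$. Then there is $a\in A\setminus\mm$ with the
following properties.
\begin{enumerate}
\item $X=\Spec A[1/a]$ is a nonsingular real affine variety of
dimension~$d$.
\item For every piecewise constant input, the polynomial system on $X$
with vector fields $E_i$, output function $p$, and initial state
$\epsilon$ has the same output as the given system, for as long as the
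trajectory of the latter exists.
\item The reachable set of this system is Zariski dense in $X$, and
distinct real points of $X$ have distinct generating series.
\end{enumerate}
\end{theorem}

Section~\ref{section:proof} contains the proofs.
Section~\ref{section:examples} relates the criterion to the Lie rank,
determines which solutions of linear differential equations are
realizable, and shows where the theorems are sharp.

\section{Proof of Main Theorems}\label{section:proof}
Call a subspace {\em stable\/} if it is closed under all the $E_i$. Since
$q(w)=\epsilon(q\cdot w)$,
\begin{equation}\label{simple}
\mbox{a stable subspace of $\Hstar$ contained in $\Ker\epsilon$ is zero.}
\end{equation}
Every realization has a {\em Taylor map\/} $\tau:R\to\Hstar$, given by
$\tau(g)(h)=\epsilon(g\cdot h)$. It is an algebra homomorphism which
commutes with $\epsilon$ and the $E_i$ and sends $f$ to $p$. In particular
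$A\subseteq\tau(R)$. Let $K\subseteq Q$ be the fraction fields of
$A\subseteq\Hstar$.

We quote two facts from commutative algebra.
\begin{description}
\item[(F1)] Every finite subset of $\Nash_n$ lies in an algebra $C$ with
$k[x]\subseteq C\subseteq\Nash_n$ which is \'etale over $k[x]$. Such an
algebra is finitely generated and closed under partial differentiation.
This expresses the fact that $\Nash_n$ is the henselization of $k[x]$ at
the origin~\cite[\S44]{Nagata}.
\item[(F2)] If a homomorphism of $k$-algebras $B\to C$ is faithfully flat
and of finite presentation, and $C$ is finitely generated and smooth over
$k$, then so is $B$ \cite[11.3.16, 17.7.7]{EGA}.
\end{description}

We begin with Theorem~\ref{maintheorem}. The first lemma is in substance
due to Wang and Sontag~\cite{WS92},~\cite{WS95}. Put
$\partial_{i,j}=\partial/\partial u_{i,j}$ for $j\ge0$, and
$\partial_{i,-1}=E_i$. These are derivations of $Q(u)$, and
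\begin{equation}\label{commutator}
[\partial_{i,j},D]=\partial_{i,j-1}\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{lemma-field}
The series $p$ has an input-output equation if and only if $A$ has finite
transcendence degree. In that case the transcendence degree is the order
$d$ of the minimal equation, and $K(u)=k(u)(y_0,\ldots,y_d)$.
\end{lemma}

\proof
If $K$ has finite transcendence degree, the $y_j\in K(u)$ are
algebraically dependent over $k(u)$. Conversely, let $P$ be the minimal
equation, and put $P_j=(\partial P/\partial Y_j)(y_0,\ldots,y_d)$. Then
$P_d\ne0$, so differentiating the equation shows that the field
$L=k(u)(y_0,\ldots,y_d)$ is closed under $D$. For $j\ge d$ the derivation
$\partial_{i,j}$ annihilates $y_0,\ldots,y_d$, and so preserves $L$.
By~(\ref{commutator}) and descending induction, the $E_i$ preserve $L$.
Hence $L=K(u)$. This field has transcendence degree $d$ over $k(u)$, so
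$K$ has transcendence degree $d$ over $k$.
\closeproof

Note that $d\ge1$, because $E_ip\ne0$ for some $i$.

\begin{lemma}\label{lemma-tangent}
Elements $z_1,\ldots,z_c\in\mm$ which are linearly independent modulo
$\mm^2$ are algebraically independent. Hence $\dim\mm/\mm^2\le d$.
\end{lemma}

\proof
Choose linear forms $\lambda_b$ on $A$ which vanish on $k+\mm^2$ and
satisfy $\lambda_b(z_l)=\delta_{bl}$. Then
$\lambda_b(aa')=\lambda_b(a)\epsilon(a')+\epsilon(a)\lambda_b(a')$, so the
formula $\xi_b(a)(h)=\lambda_b(a\cdot h)$ defines derivations
$\xi_b:A\to\Hstar$. The matrix $(\xi_b(z_l))$ is invertible, since
$\epsilon$ takes it to the identity. Suppose that $G(z)=0$, where $G$ is a
nonzero polynomial of least degree. Applying the $\xi_b$ shows that all
partial derivatives of $G$ vanish at $z$, a contradiction.
\closeproof

Suppose that $d$ is finite. A {\em chart\/} is an algebra homomorphism
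$\psi:A\to k[[s_1,\ldots,s_d]]$ which maps $\mm$ into the maximal ideal
$(s)$ and induces a surjection $\mm\to(s)/(s)^2$. We will show that each
of conditions (\ref{c-eq}), (\ref{c-growth}), and~(\ref{c-nash}) provides
a chart, that a chart gives condition~(\ref{c-fg}), and that
condition~(\ref{c-fg}) gives all the others.

\begin{lemma}\label{lemma-chart}
If condition~(\ref{c-eq}) or condition~(\ref{c-growth}) holds, then $A$
has a chart.
\end{lemma}

\proof
Assume~(\ref{c-eq}). Since $U[y_0,\ldots,y_d]\cong U[Y]/(P)$, there is a
$U$-algebra homomorphism from this ring to $Q(u)[[s]]$ sending $y_j$ to
$D^jp_s$. Modulo $(s)$ it is the inclusion, so it takes nonzero elements
to units. By Lemma~\ref{lemma-field} it extends to
$\phi:K(u)\to Q(u)[[s]]$.

Let $\delta$ be $D$, or one of the $\partial_{i,j}$ with $j\ge d$. Then
$\delta\phi$ and $\phi\delta$ are derivations along $\phi$. They agree on
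$k(u)$ and on the transcendence basis $y_0,\ldots,y_{d-1}$, so they are
equal. By~(\ref{commutator}), $\phi$ commutes with the $E_i$. Therefore
$\phi(p\cdot w)=p_s\cdot w$, and $\phi(A)\subseteq\Hstar[[s]]$. Applying
$\epsilon$ to the coefficients gives a homomorphism $\psi:A\to k[[s]]$
with
\[
\psi(p\cdot w)=p(w)+s_1q_1(w)+\cdots+s_dq_d(w)+\cdots.
\]
It is a chart because the $q_b$ are linearly independent.

Assume~(\ref{c-growth}). By Lemma~\ref{lemma-tangent}, the graded algebra
$\bigoplus\mm^r/\mm^{r+1}$ is a quotient of a polynomial ring in $d$
variables. A proper quotient would give $\dim A/\mm^r=O(r^{d-1})$. So the
graded algebra is the whole polynomial ring, and
$\varprojlim A/\mm^r\cong k[[s_1,\ldots,s_d]]$. The map from $A$ to this
completion is a chart.
\closeproof

The first assertion of the next lemma goes back to
Seidenberg~\cite{Seidenberg}.

\begin{lemma}\label{lemma-regular}
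Let $B$ be a finitely generated stable subalgebra of $\Hstar$, and let
$\nn=B\cap\Ker\epsilon$. Then $B_\nn$ is regular. If $p\in B$, then $d$ is
finite, the image of $\mm$ in $\nn/\nn^2$ has dimension $d$, and $A$ has
a chart.
\end{lemma}

\proof
Let $V$ be a finitely generated $B_\nn$-module with additive operators
$E_i$ such that $E_i(bv)=(E_ib)v+bE_iv$. We claim that $V$ is free. Take a
minimal set of generators $v_j$, and let $I$ be the ideal generated by the
coefficients of all relations $\sum b_jv_j=0$. By minimality,
$I\subseteq\Ker\epsilon$. Applying $E_i$ to a relation shows that
$E_ib_j\in I$, so $I$ is stable. Since $B_\nn\subseteq\Hstar$, we get
$I=0$ from~(\ref{simple}).

The $E_i$ act by Lie derivatives on the module of differentials
$\Omega_{B/k}$. This module is therefore free at $\nn$, and its rank is
the transcendence degree $e$ of $B$. Hence
$\dim\nn/\nn^2=e=\dim B_\nn$, and $B_\nn$ is regular.

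If $p\in B$, then $A\subseteq B$ and $d\le e$. Since $A$ is stable, the
Lie derivatives act on $\Omega_{B/A}$, which is therefore free at $\nn$
of rank $e-d$. Its fiber at $\nn$ is the cokernel of $\mm\to\nn/\nn^2$,
so the image of this map has dimension $d$. Choose a regular system of
parameters $z_1,\ldots,z_e$ for $B_\nn$ with $z_1,\ldots,z_d\in\mm$.
Mapping $A$ into the completion $k[[z_1,\ldots,z_e]]$ and setting
$z_{d+1}=\cdots=z_e=0$ gives a chart.
\closeproof

Given a Nash realization, choose $C$ as in (F1) containing $f$ and the
coefficients of the vector fields. Then $C$ is stable, and
Lemma~\ref{lemma-regular} applies to $B=\tau(C)$. So
condition~(\ref{c-nash}) also provides a chart.

We come to the central step, which passes from a formal chart to the
finite generation of a localization of $A$ itself.

\begin{lemma}\label{lemma-finite}
If $A$ has a chart, then $p$ has a Nash realization of dimension $d$, and
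condition~(\ref{c-fg}) holds.
\end{lemma}

\proof
Choose $z_1,\ldots,z_d\in\mm$ whose images under the chart $\psi$ form a
system of coordinates, and use them to write $k[[s]]=k[[z]]$. The $z_b$
are algebraically independent, so $A$ is algebraic over $k[z]$. Every
nonzero ideal of $A$ therefore contains a nonzero element of $k[z]$.
Hence $\psi$ is injective, and identifies $A$ with a subalgebra of
$\Nash_d$.

The derivation $\sum_b(E_iz_b)\,\partial/\partial z_b$ of $\Nash_d$ agrees
with $E_i$ on $k[z]$, hence on $A$. We denote it by $E_i$ as well. With
$f=p$, this is a Nash realization of dimension $d$.

By (F1) there is $C\subseteq\Nash_d$, \'etale over $k[z]$, which contains
$p$ and all the $E_iz_b$. It is stable, so $k[z]\subseteq A\subseteq C$.
We will show that $C$ is \'etale over $A$ near $\mm$. Put
\[
S=A\otimes_{k[z]}C,
\]
and let $\mu:S\to C$ be multiplication, which is surjective. Since $S$ is
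\'etale over $A$, each $E_i$ extends uniquely from $A$ to $S$. The
derivations $\mu E_i$ and $E_i\mu$ agree on $A$, and $\Omega_{S/A}=0$, so
they are equal. It follows that $I=\Ker\mu$ is stable, that its
annihilator $I'$ is stable, and that $\mu(I')\cap A$ is a stable ideal
of~$A$.

This last ideal is not zero. Indeed, $S$ is flat over $A$, so it embeds in
$S\otimes_{k[z]}k(z)=K\otimes_{k(z)}F$, where $F$ is the fraction field of
$C$. The latter ring is a finite product of fields, and $\mu$ extends to
the projection onto one of its factors. Let $e$ be the idempotent of that
factor, and choose a nonzero $g\in k[z]$ with $ge\in S$. Then $ge\in I'$
and $\mu(ge)=g$.

By~(\ref{simple}) there is $a\in\mu(I')\cap A$ with $\epsilon(a)\ne0$. In
$S[1/a]$ the ideals generated by $I$ and $I'$ have sum $(1)$ and product
$0$. So $C[1/a]$ is a direct factor of $S[1/a]$, and is \'etale over $A$.
The image of $\Spec C[1/a]$ in $\Spec A$ is thus open. It contains $\mm$,
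which is the image of the origin. After replacing $a$ by a suitable
multiple outside $\mm$, the map $A[1/a]\to C[1/a]$ is \'etale and
faithfully flat. Now apply (F2).
\closeproof

\begin{lemma}\label{lemma-poly}
If condition~(\ref{c-fg}) holds, then $p$ has a polynomial realization of
dimension $d+1$.
\end{lemma}

\proof
Let $B=A[1/a]$. Embed $\Spec B$ as a closed subvariety of an affine space,
with $\epsilon$ at the origin, and let $z_1,\ldots,z_d$ be general linear
forms. By Noether normalization, $B$ is finite over $k[z]$. The subspace
$z=0$ meets $\Spec B$ transversally: at the origin because the forms are
general, and elsewhere by Bertini's theorem. So $B/(z)$ is a finite
\'etale algebra over the infinite field $k$, and is generated by the class
of a single $\theta\in B$. By Nakayama's lemma,
$B[1/h]=k[z,\theta,1/h]$ for some $h\in k[z]$ with $h(0)\ne0$.

Put $\eta=\theta+1/h$. Take a monic equation of degree $r$ for $\theta$
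over $k[z]$, substitute $\theta=\eta-1/h$, and multiply by $h^{r-1}$. The
result shows that $1/h\in k[z,\eta]$. Hence $B[1/h]=k[z,\eta]$.

This is a stable subalgebra of $\Hstar$ which contains $p$. Map
$k[x_1,\ldots,x_{d+1}]$ onto it by sending the variables to
$z_1,\ldots,z_d$, and $\eta-\epsilon(\eta)$. Lifting $p$, and the values of
the $E_i$ on these generators, gives the required realization.
\closeproof

We now finish the proof of Theorem~\ref{maintheorem}. Clearly
(\ref{c-poly}) implies (\ref{c-rat}), and (\ref{c-rat})
implies~(\ref{c-nash}). To close the circle we must deduce (\ref{c-eq})
and~(\ref{c-growth}) from~(\ref{c-fg}). Under~(\ref{c-fg}), $d$ is finite
and the completion of $A$ at $\mm$ is $k[[s_1,\ldots,s_d]]$. So
$\dim A/\mm^r=\binom{r+d-1}{d}$, which gives~(\ref{c-growth}). Let $\psi$
be the map to the completion, and define
\begin{equation}\label{family}
A\longrightarrow\Hstar[[s]],\qquad
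g\longmapsto\bigl(h\mapsto\psi(g\cdot h)\bigr).
\end{equation}
This is an algebra homomorphism which commutes with the $E_i$ and reduces
to the inclusion at $s=0$. The image $p_s$ of $p$ therefore satisfies the
minimal equation. Its linear coefficients $q_b$ are independent, since the
elements $p\cdot w-p(w)$ span $\mm/\mm^2$. This gives~(\ref{c-eq}).

In a Nash realization of dimension $n$, the algebra $\tau(R)$ contains $A$
and has transcendence degree at most $n$, so $n\ge d$. Together with
Lemmas \ref{lemma-finite} and~\ref{lemma-poly}, this proves the assertions
about dimensions.

Suppose that $n=d$. Then $\tau$ is injective, for a nonzero kernel would
lower the transcendence degree. By Lemma~\ref{lemma-regular}, applied to
$B=\tau(C)$ with $C$ as in the paragraph following that lemma, the
restriction $\psi$ of $\tau^{-1}$ to $A$ is a chart. Fix
$z_1,\ldots,z_d\in\mm$ which give a basis of $\mm/\mm^2$. After a Nash
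change of coordinates, $\psi(z_b)=x_b$. Only one chart has this property,
because $A=k[z]+\mm^r$ for every $r$. The chart determines the realization
through $f=\psi(p)$ and $E_ix_b=\psi(E_iz_b)$. So any two Nash
realizations of dimension $d$ are isomorphic. The isomorphism is unique,
since it must commute with the injective Taylor maps.
Theorem~\ref{maintheorem} is proved.

\medskip
We turn to Theorem~\ref{decision}. The point is to bound the length of the
words from which coordinates must be chosen. Extend $\epsilon$ to a
$U$-linear map $\Hstar[u]\to U$, and define
\[
T:\Hstar[u]\to U[[t]],\qquad
T(G)=\sum_{n\ge0}\epsilon(D^nG)\frac{t^n}{n!}.
\]
This is a ring homomorphism which carries $D$ to $d/dt$. The series $T(p)$
is the output for the generic input. The following lemma is a form of a
theorem of Wang and Sontag~\cite{WS89}.

\begin{lemma}\label{lemma-generic}
The map $T$ is injective.
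\end{lemma}

\proof
Fix $i$, write $\partial_j$ for $\partial_{i,j}$, and
use~(\ref{commutator}) to define $\partial_j$ for all negative $j$. Then
$\partial_lD^n=\sum_r\binom{n}{r}D^{n-r}\partial_{l-r}$. Suppose that
$T(G)=0$, and choose $j_0$ with $\partial_jG=0$ for $j>j_0$. For any
integer $e$ and all large $l$,
\[
0=\partial_l\,\epsilon(D^{l+e}G)
=\sum_{j=-e}^{j_0}\binom{l+e}{e+j}\,\epsilon(D^{e+j}\partial_jG).
\]
The binomial coefficients are polynomials in $l$ of distinct degrees, so
each $\epsilon(D^{e+j}\partial_jG)$ vanishes. Thus $\Ker T$ is closed
under the $E_i$ and all the $\partial/\partial u_{i,j}$. If it were
nonzero, it would meet $\Hstar$ in a nonzero stable subspace of
$\Ker\epsilon$, contrary to~(\ref{simple}).
\closeproof

With $P_j$ as in Lemma~\ref{lemma-field}, we may now define
\[
\nu=-\mathop{\rm Res}_{t=0}\frac{T(P_{d-1})}{T(P_d)}\ \in\ k(u).
\]

\begin{lemma}\label{lemma-bound}
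If the conditions of Theorem~\ref{maintheorem} hold, then $\nu$ is a
nonnegative integer, and $\mm/\mm^2$ is spanned by the elements
$p\cdot w-p(w)$ with $w$ of length at most $\nu+d-1$.
\end{lemma}

\proof
Let $\xi_b:A\to\Hstar$ be the coefficient of $s_b$ in~(\ref{family}), so
that $q_b=\xi_b(p)$. The $\xi_b$ extend to $k(u)$-derivations
$K(u)\to Q(u)$ which commute with $D$. They are linearly independent over
$Q(u)$, by the matrix argument of Lemma~\ref{lemma-tangent}. Since
$y_0,\ldots,y_{d-1}$ is a transcendence basis, the Wronskian
\[
W=\det(\xi_b(y_j))=\det(D^jq_b),\qquad 0\le j<d,\quad 1\le b\le d,
\]
is not zero. Applying $\xi_b$ to the minimal equation gives
$\sum_jP_jD^jq_b=0$. Abel's identity yields $P_d\,DW=-P_{d-1}W$. Hence
$\nu$ is the order at $t=0$ of the nonzero series $T(W)$.

Suppose that the elements in the statement do not span $\mm/\mm^2$. Then
some nonzero $k$-linear combination $q$ of the $q_b$ vanishes on all words
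of length at most $\nu+d-1$. So $T(q)$ has order at least $\nu+d$, and its
first $d-1$ derivatives have order at least $\nu+1$. The same lower bound
then holds for $T(W)$, a contradiction.
\closeproof

For $q\in\Hstar$, let $\ord q$ be the least length of a word $w$ with
$q(w)\ne0$. Since $\ord(qq')\ge\ord q+\ord q'$, elements of $\mm$ may be
substituted into power series. Call an algebraically independent
$d$-tuple $z$ in $\mm$ {\em good\/} if $p$ and all the $E_iz_b$ have the
form $g(z)$ with $g\in\Nash_d$.

By the chain rule, the series $g$ attached to a good tuple form a Nash
realization. Conversely, if a Nash realization exists, every tuple $z$
which gives a basis of $\mm/\mm^2$ is good. Indeed, the chart $\psi$ with
coordinates $z$ takes values in $\Nash_d$, and $a=\psi(a)(z)$ for all
$a\in A$, because $A=k[z]+\mm^r$ for every $r$.

The algorithm first computes $\nu$. This takes finitely many coefficients
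of $p$, since $T(P_d)\ne0$. If $\nu$ is not a nonnegative integer, there
is no realization. Otherwise Lemma~\ref{lemma-bound} leaves finitely many
tuples $z$ to be tested for goodness.

The field $K(u)$ is presented by $P$, and~(\ref{commutator}) computes the
$E_i$ as derivations of it, starting from $D$ and the $\partial_{i,d}$. So
the algebraic relations among any finitely many $p\cdot w$ can be found by
elimination. We discard the dependent tuples. It remains to decide, for a
given $a\in A$, whether $a=g(z)$ for some $g\in\Nash_d$.

Compute the irreducible polynomial $\Phi(Z,Y)$ with $\Phi(z,a)=0$.
Substitution of $z$ is injective on $\Nash_d$, because it is injective on
$k[Z]$. So $g$ must be a root of $\Phi$ in $k[[Z]]$.

These roots can be listed. Let $C$ be the integral closure of $k[Z]$ in
the field $k(Z)[Y]/(\Phi)$, which is computable~\cite{deJong}. A root
embeds $C$ in $k[[Z]]$, and so defines a $k$-point $\nn$ of $C$ over
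$Z=0$. The completion of $C_\nn$ is a domain of dimension $d$, by
Zariski's theorem on analytic normality. It maps onto $k[[Z]]$, and hence
is equal to it. Thus $C$ is \'etale over $k[Z]$ at $\nn$, and
$Y\in C_\nn$ by the faithful flatness of completion. Conversely, each
$k$-point over $Z=0$ with these two properties gives a root. There are
finitely many points over $Z=0$, both properties are decidable by
Gr\"obner basis methods, and each root can be expanded to any order.

Finally, let $g$ be one of the roots. The element $\Phi_Y(z,a)$ is not
zero, so its order $e$ can be computed. If $g(z)\ne a$, then Taylor's
formula shows that $g(z)-a$ divides $\Phi_Y(z,a)$ in $\Hstar$, so that
$\ord(g(z)-a)\le e$. Hence $g(z)=a$ if and only if the two agree on all
words of length at most $e$. This proves Theorem~\ref{decision}.

\medskip
Last, we prove Theorem~\ref{global}. Let $R$ be the ring of Nash functions
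on the given manifold. It is noetherian~\cite[\S8.7]{BCR}. Let $O$ be the
set of states reachable with piecewise constant inputs. For $x\in O$, let
$\tau_x:R\to\Hstar$ be the Taylor map at $x$. Its kernel consists of the
$g$ such that every $g\cdot w$ vanishes at $x$. By analyticity this kernel
does not change along an integral curve of $\sum c_iE_i$. It is therefore
the same ideal $J$ for all $x\in O$.

The elements of $R/J$ define functions on $O$, and we may regard $A$ as a
subalgebra of $R/J$. For each $x\in O$, the map $\tau_x$ identifies $A$
with the observation algebra of $\tau_x(f)$, and this series has a Nash
realization. By Theorem~\ref{maintheorem} there is $a_x\in A$ such that
$a_x(x)\ne0$ and $A[1/a_x]$ is finitely generated and smooth.

The ideal of $R/J$ generated by all the $a_x$ is generated by finitely
many of them, say $a_1,\ldots,a_r$. These have no common zero in $O$, so
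\[
a=a_1^2+\cdots+a_r^2
\]
is positive on $O$. The sets $\Spec A[1/(aa_j)]$ cover
$X=\Spec A[1/a]$, which is therefore a nonsingular affine variety of
dimension $d$.

Evaluation maps $O$ into the real points of $X$, takes trajectories to
trajectories, and preserves outputs. If $g\in A[1/a]$ vanishes on the
image, then differentiation with respect to the durations of the constant
pieces of the input gives $\epsilon(g\cdot w)=0$ for all $w$, so $g=0$.
The image is thus Zariski dense. The coefficients of the generating series
at a real point of $X$ are the values there of the generators $p\cdot w$
of $A$, and these values determine the point. This proves
Theorem~\ref{global}.

\section{Examples}\label{section:examples}
We give three examples. The first places the criterion beside the Lie rank
condition. The second works it out for solutions of linear differential
equations. The third marks the limits of the theorems.

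\paragraph{\bf Example 1.}
Let $N$ be the Lie rank of $p$, that is, the dimension of the space of
functionals $h\mapsto p(hl)$ with $l\in H$ primitive. Suppose that $d$ is
finite. The last argument in Section~2 of~\cite{GL} shows that, in any
realization, $N$ is at most the dimension of the span of the elements
$f\cdot w-p(w)$ in $(\Ker\epsilon)/(\Ker\epsilon)^2$. Taking $R=A$ and
using Lemma~\ref{lemma-tangent}, we get
\[
N\le\dim\mm/\mm^2\le d.
\]
The construction of~\cite{GL} embeds $A$ in a stable algebra
$k[[x_1,\ldots,x_N]]$. If $N=d$, the same bound shows that this embedding
is a chart. Hence a series which has an input-output equation of order
equal to its Lie rank always has a polynomial realization, however
singular the equation is at the initial state. An obstruction can arise
only when $N<d$.

The theorem also covers commuting derivations. The dual of the polynomial
bialgebra $k[E_1,\ldots,E_M]$ is the stable subalgebra
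$k[[t_1,\ldots,t_M]]$ of $\Hstar$, on which $E_i=\partial/\partial t_i$. A
series in it is called Noetherian if it lies in a finitely generated
algebra closed under partial differentiation. By condition~(\ref{c-fg}),
this algebra can always be generated by derivatives of the series itself
and the inverse of one polynomial in those derivatives.

\paragraph{\bf Example 2.}
Let $M=1$, so that $\Hstar=k[[t]]$ and $E=d/dt$. Call a series
{\em realizable\/} if it has a polynomial realization. Let $F$ be the field
of Laurent series which are algebraic over $k(t)$.

\begin{theorem}\label{linear}
Let $y\in k[[t]]$ be a nonzero solution of a linear differential equation
over $k(t)$. Let $L$ be the monic operator of least order $r$ over $F$
with $Ly=0$. Then $y$ is realizable if and only if $L$ has $r$ linearly
independent solutions in $k[[t]]$.
\end{theorem}

We prepare the proof with a construction. Let $B\subseteq k[[t]]$ be
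finitely generated and stable, with $t\in B$. By
Lemma~\ref{lemma-regular}, $B_\nn$ is regular, and $t\notin\nn^2$ because
$Et=1$. Choose $x_2,\ldots,x_e\in B$ so that the completion is $k[[t,x]]$.
The fraction field of $B$ is closed under the $\partial/\partial x_j$, and
their common constants in it are its elements algebraic over $k(t)$.

By the formal flow box theorem, there are coordinates $t,s$ on $k[[t,x]]$
in which $E=\partial/\partial t$. Write $\tilde b(t,s)$ for the image of
$b\in B$. Then $\tilde b(t,0)=b(t)$, and
\begin{equation}\label{algebraic}
\mbox{$b$ is algebraic over $k(t)$ if and only if $\tilde b$ does not
depend on $s$.}
\end{equation}

\proof
Suppose that $y$ is realizable. Multiply $L$ by a power of $t$ so that its
coefficients are algebraic power series. These are realizable, so some $B$
as above contains them together with $y$. By~(\ref{algebraic}), every
coefficient of $\tilde y=\sum s^\alpha y_\alpha(t)$ is a solution of $L$.
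Let $r'$ be the dimension of their span.

A monic operator of order $r'$ over $k((t))$ annihilates all the
$y_\alpha$. So $\tilde y,E\tilde y,\ldots,E^{r'}\tilde y$ are linearly
dependent over $k((t))$, whose elements are constants for the
$\partial/\partial x_j$. Elements of a differential field which are
dependent over the constants of an extension are dependent over the
constants of the field itself~\cite[Chapter~II, \S1]{Kolchin}. Applied to
the fraction field of $B$, this shows that $y,Ey,\ldots,E^{r'}y$ are
dependent over $F$. Hence $r'\ge r$.

Conversely, choose a basis $\eta_1,\ldots,\eta_r$ of power series
solutions with distinct orders $e_1,\ldots,e_r$ at $t=0$. The matrix
$\Phi=(E^{e_a}\eta_b)$ is invertible over $k[[t]]$. It is the product of a
matrix over $F$ and the Wronskian matrix of the $\eta_b$. So the entries
of $G=(E\Phi)\Phi^{-1}$ and of $g=(\eta_1,\ldots,\eta_r)\Phi^{-1}$ lie in
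$F\cap k[[t]]=\Nash_1$. For a suitable initial value of $x$, the Nash
system
\[
\dot x_0=1,\qquad \dot x=G(x_0)x,\qquad x_0(0)=0,
\]
with output $g(x_0)x$, produces $y$. Translate the initial state to the
origin and apply Theorem~\ref{maintheorem}.
\closeproof

Thus the Bessel function $J_0(t)$ and the elliptic integral
$\sum\binom{2n}{n}^2t^n$ are not realizable. Each has a transcendental
logarithmic derivative, so $L$ is its familiar second order operator, and
this operator has a logarithmic solution at $t=0$. The second series
converges, has an input-output equation, and has integer coefficients. So
these three properties together do not imply realizability.

\paragraph{\bf Example 3.}
We keep $M=1$. The localization in condition~(\ref{c-fg}) is needed. The
series $y=\exp(e^t-1)$ is realizable, but its observation algebra
$k[y,ye^t,ye^{2t},\ldots]$ is not finitely generated. Inverting $y$ gives
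$k[y,1/y,e^t]$.

Both dimensions $d$ and $d+1$ occur. The series $e^t$ has $d=1$ and a
polynomial realization of dimension $1$. The series $\sqrt{1+t}$ has $d=1$
and a rational realization of dimension $1$. It has no polynomial one of
that dimension, since it is a nonconstant unit of $A$, and $A$ would have
to embed in $k[x]$. The solution of $\dot y^2=1-y^4$ with $y(0)=0$ and
$\dot y(0)=1$ also has $d=1$. Its field $K$ has genus one, so it has no
rational realization of dimension $1$. We do not give a general method for
deciding between $d$ and $d+1$.

No fixed order in $s$ suffices in condition~(\ref{c-eq}). For $r\ge2$ let
$y=(e^t-1)^r/t$. Then $d=2$. The solutions of $L$ are spanned by the
$e^{jt}/t$ with $0\le j\le r$, so $y$ is not realizable, by
Theorem~\ref{linear}. On the other hand,
\[
\frac{\bigl((e^{t+s_1}-1)+s_2e^{t+s_1}\bigr)^r}{t+s_1}
\ \in\ k((t))[[s_1,s_2]]
\]
is the image of $y$ under a differential homomorphism defined on
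$k[t,1/t,e^t]$, and so satisfies the minimal equation. Its linear
coefficients are independent, and modulo $s_2^r$ all its coefficients lie
in $k[[t]]$.

Finally, we explain why Theorem~\ref{decision} asks for the minimal
equation. Let $v(t)$ be the solution of a polynomial system of ordinary
differential equations with $v(0)=0$. If $v$ is algebraic, all the series
$v_j(t)/t$ are realizable. Conversely, if they are all realizable, choose
$B$ as in Example~2 containing them. Then $\tilde v(0,s)=0$. By the
uniqueness of solutions, $\tilde v$ does not depend on $s$, and $v$ is
algebraic by~(\ref{algebraic}). Some input-output equation for each
$v_j/t$ can be found by elimination. An algorithm which accepted arbitrary
equations would therefore decide whether a solution of a polynomial
differential equation is algebraic. That problem goes back to Poincar\'e,
and we know of no algorithm for it.

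\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, The complex geometry of the
Kowalewski-Painlev\'e analysis, {\em Invent. Math.} 97 (1989), 3--51.

\bibitem{Bart} Z. Bartosiewicz, Minimal polynomial realizations,
{\em Math. Control Signals Systems} 1 (1988), 227--237.

\bibitem{BLM} K. Beauchard, J. Le Borgne, and F. Marbach, Convergent
realizations of Lie subalgebras, arXiv:2607.06490.

\bibitem{BR} F. Bergeron and C. Reutenauer, Combinatorial resolution of
systems of differential equations III: a special class of differentially
algebraic series, {\em European J. Combin.} 11 (1990), 501--512.

\bibitem{Bin} G. Binyamini, Log-Noetherian functions, preprint, 2024.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, {\em Real Algebraic
Geometry}, Springer, 1998.

\bibitem{ES} N. Ercolani and E. D. Siggia, Painlev\'e property and
geometry, {\em Physica D} 34 (1989), 303--346.

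\bibitem{Fliess} M. Fliess, R\'ealisation locale des syst\`emes non
lin\'eaires, alg\`ebres de Lie filtr\'ees transitives et s\'eries
g\'en\'eratrices non commutatives, {\em Invent. Math.} 71 (1983),
521--537.

\bibitem{GL} R. Grossman and R. G. Larson, The realization of input-output
maps using bialgebras, {\em Forum Math.} 4 (1992), 109--121.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique
IV, parts 3 and 4, {\em Publ. Math. IH\'ES} 28 (1966) and 32 (1967).

\bibitem{deJong} T. de Jong, An algorithm for computing the integral
closure, {\em J. Symbolic Comput.} 26 (1998), 273--277.

\bibitem{Kolchin} E. R. Kolchin, {\em Differential Algebra and Algebraic
Groups}, Academic Press, 1973.

\bibitem{Nagata} M. Nagata, {\em Local Rings}, Interscience, 1962.

\bibitem{NPS} J. N\v{e}mcov\'a, M. Petreczky, and J. H. van Schuppen,
Realization theory of Nash systems, {\em SIAM J. Control Optim.} 51
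(2013), 3386--3414.

\bibitem{NS} J. N\v{e}mcov\'a and J. H. van Schuppen, Realization theory
for rational systems: the existence of rational realizations, {\em SIAM J.
Control Optim.} 48 (2009), 2840--2856.

\bibitem{PP} D. Pavlov and G. Pogudin, On realizing differential-algebraic
equations by rational dynamical systems, {\em Proceedings of ISSAC 2022},
ACM.

\bibitem{Reutenauer} C. Reutenauer, The local realization of generating
series of finite Lie rank, in {\em Algebraic and Geometric Methods in
Nonlinear Control Theory}, Reidel, 1986, 33--43.

\bibitem{Seidenberg} A. Seidenberg, Differential ideals in rings of
finitely generated type, {\em Amer. J. Math.} 89 (1967), 22--42.

\bibitem{Sontag} E. D. Sontag, Discrete-time polynomial systems with
inputs and outputs: structure, reachability, observability, and minimal
realizations, arXiv:2609.36423.

\bibitem{Sussmann} H. J. Sussmann, Existence and uniqueness of minimal
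realizations of nonlinear systems, {\em Math. Systems Theory} 10 (1977),
263--284.

\bibitem{WS89} Y. Wang and E. D. Sontag, On two definitions of observation
spaces, {\em Systems Control Lett.} 13 (1989), 279--289.

\bibitem{WS92} Y. Wang and E. D. Sontag, Algebraic differential equations
and rational control systems, {\em SIAM J. Control Optim.} 30 (1992),
1126--1149.

\bibitem{WS95} Y. Wang and E. D. Sontag, Orders of input/output
differential equations and state-space dimensions, {\em SIAM J. Control
Optim.} 33 (1995), 1102--1126.

\end{thebibliography}
\end{document}
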